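\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\G}{\mathcal{G}}
\newcommand{\VV}{\overline{V}}
\newcommand{\BB}{\overline{B}}
\newcommand{\p}{\partial}
\newcommand{\g}{\gamma}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\hb}{\mathrm{H}_{\mathrm{b}}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ev}[2]{\langle #1,#2\rangle}

\newtheorem{ttt}{Theorem}
\newtheorem{lem}[ttt]{Lemma}
\newtheorem{ppp}[ttt]{Proposition}
\newtheorem{ddd}[ttt]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[ttt]{Remark}

\begin{document}

\title{Ideal bicombings from random geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mineyev, Monod and Shalom proved that every hyperbolic graph of bounded valency has an equivariant, continuous, quasi-geodesic ideal bicombing of bounded area. We give a short proof: assign independent random lengths in $[1,3]$ to the edges and take the expectation of the shortest path. We also deduce their non-vanishing theorem for $\hb^2(\Gamma,\ell^p(\Gamma))$ without using Poisson boundaries.
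\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\noindent\textbf{1.1.}
In a tree, two ends are joined by a unique line, and the three sides of an ideal triangle cancel. In a hyperbolic graph, geodesics with a common end need only stay at bounded distance, and both properties are lost. Mineyev, Monod and Shalom~\cite{MMS} found a substitute for them by replacing lines with real cycles. Let $\G=(V,E)$ be a connected hyperbolic graph with boundary $\p\G$; our conventions are collected in Section~\ref{sec_notation}.

\begin{ddd}[\cite{MMS}]\label{def_ideal}
A map $q:(\p\G)^2\to\ell^\infty(E)$ is an {\sf ideal bicombing} if it has the following two properties.
\begin{itemize}
\item[(i)] $\p q[\xi,\eta]=0$ for all $\xi,\eta\in\p\G$.
\item[(ii)] Whenever $U_\pm$ are disjoint graph neighbourhoods of distinct points $\xi_\pm\in\p\G$, the function $\p(q[\xi_-,\xi_+]|_{U_\pm})$ has finite support and sum $\mp1$.
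\end{itemize}
\end{ddd}

It is {\sf quasi-geodesic} if the support of $q[\xi,\eta]$ stays within a uniform distance of every geodesic from $\xi$ to $\eta$. It has {\sf bounded area} if
$$\sup_{\xi,\eta,\zeta\in\p\G}\|q[\xi,\eta]+q[\eta,\zeta]+q[\zeta,\xi]\|_1<\infty .$$
The purpose of this note is to give a simple proof of the main theorem of~\cite{MMS}.

\begin{ttt}[{\cite[Theorem~2]{MMS}}]\label{thm_main}
If the hyperbolic graph $\G$ has bounded valency, then it carries an ideal bicombing which is $\Aut(\G)$-equivariant, weak-$*$ continuous, quasi-geodesic and of bounded area.
\end{ttt}

Here is the construction. Give the edges independent weights, uniformly distributed in $[1,3]$. For vertices $a,b$, let $\g[a,b]$ be the path of least weight from $a$ to $b$, and put
$$q[a,b]=\EE\,\g[a,b].$$
This is equivariant because the law of the weights is invariant, and quasi-geodesic by the Morse lemma. Each time two such paths travel side by side over a certain fixed distance, they have a definite chance of being forced to meet. If they have a common endpoint and they meet, they coincide from there to that endpoint. So the sides of a random triangle cancel outside a ball whose radius has an exponential tail. This one estimate gives bounded area, and it also gives the exponential convergence of \cite[Theorem~17]{MMS}, which extends $q$ to the boundary.

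\medskip

\noindent\textbf{1.2.}
The principal application of Theorem~\ref{thm_main} in~\cite{MMS} is the following result, which we prove as well.

\begin{ttt}[{\cite[Theorem~3]{MMS}}]\label{thm_coho}
If a countable group $\Gamma$ acts properly and non-elementarily on a hyperbolic graph of bounded valency, then $\hb^2(\Gamma,\ell^p(\Gamma))\neq0$ for every $1\le p<\infty$.
\end{ttt}

We obtain a cocycle by the doubling device of~\cite{MMS}, which goes back to~\cite{MS}. In~\cite{MMS} its class is shown to be non-zero by means of amenable actions, boundary maps and the double ergodicity theorem of Burger--Monod~\cite{BurM} and Kaimanovich~\cite{Kai}. We use instead a counting inequality for random walks, Lemma~\ref{lem_walk}. It is a finitary form of double ergodicity, and the idea of joining two walks into one is taken from~\cite{Kai}. Other methods give stronger forms of Theorem~\ref{thm_coho}; see~\cite{Ham,HO}. We do not revisit the rigidity applications of~\cite{MMS}.

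\medskip

\noindent\textbf{1.3.}
The original proof of Theorem~\ref{thm_main} starts from the recursively averaged bicombing of Mineyev~\cite{Min}. It imports the contraction estimates and the area bound of~\cite{Min}, and then needs three further inductions to bound the coefficients and to control each endpoint. The later treatments of bounded area bicombings known to us, such as~\cite{GM,Laz,LRS}, also rest on~\cite{Min}. A variant of the averaging, designed for actions on $\ell^p$, is due to Alvarez and Lafforgue~\cite{AL}. None of this is used below.

The random metric is that of first passage percolation, which was studied on hyperbolic graphs in~\cite{BT,BM22}, among other places. The work closest to ours is that of Basu and Mj. They proved that random geodesic rays with the same direction coalesce \cite[Theorem~7.9]{BM22}, and that they typically do so near the centre of the corresponding triangle \cite[Section~4]{BM26}. Thus the phenomenon in Proposition~\ref{prop_triangle} is theirs. They allow unbounded weights; for weights in $[1,3]$ we give a direct proof in a few lines. Forcing geodesics onto a light path surrounded by heavy edges is also a familiar device in that subject; compare~\cite{Ahl}. What we believe to be new is the observation that the mean of the random geodesics is a bicombing with all the properties required in~\cite{Min} and~\cite{MMS}.

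%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation}\label{sec_notation}

From now on $\G=(V,E)$ is a connected hyperbolic graph of bounded valency. An edge $e\in E$ has an origin $e_-$, an end $e_+$ and a reverse $\bar e$; the pair $\{e,\bar e\}$ is a {\sf geometric edge}. Distances, lengths and geodesics always refer to the path metric $d$ with edges of length one. We write $[a,b]$ for a geodesic from $a$ to $b$, and $\BB(x,r)$ and $N(X,r)$ for closed balls and neighbourhoods.

The value of a function $f:E\to\mathbf R$ at $e$ is written $\ev fe$. Its {\sf support} is the union of the closed edges on which it is non-zero, and
$$\p f(v)=\sum_{e_+=v}\ev fe-\sum_{e_-=v}\ev fe .$$
If $f$ is finitely supported, then $\p f$ has sum zero. We identify a path $e_1\cdots e_k$ from $a$ to $b$ with the chain $\frac12\sum_i(e_i-\bar e_i)$. This chain has boundary $b-a$ and $\ell^1$-norm at most $k$, and it changes sign when the path is reversed.

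The {\sf Gromov product} is $(a|b)_x=\frac12\big(d(x,a)+d(x,b)-d(a,b)\big)$. The triangle inequality gives $0\le(a|b)_x\le d(x,[a,b])$. In a geodesic triangle $abc$, the {\sf inscribed point} of the side $[a,b]$ is the point at distance $(b|c)_a$ from $a$, and similarly for the other sides. We use three textbook facts, for which see \cite[III.H.1.17, III.H.1.7, III.H.3]{BH}.

\begin{itemize}
\item[(H1)] There is an integer $\delta\ge1$ such that in every geodesic triangle $abc$, the points of $[a,b]$ and $[a,c]$ at a common distance $t\le(b|c)_a$ from $a$ are at most $\delta$ apart. In particular the inscribed points are at most $\delta$ apart.

\item[(H2)] (Morse lemma.) There is an integer $C\ge1$ with the following property. If each subpath of a finite edge path has length at most three times the distance between its endpoints, then the path is within Hausdorff distance $C$ of every geodesic with the same endpoints.

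\item[(H3)] The space $\G\sqcup\p\G$ is compact and metrizable, and $\Aut(\G)$ acts on it by homeomorphisms. Distinct points of $\p\G$ are joined by a geodesic line. If points $x_i\in\G$ converge to $\xi\in\p\G$, then $(x_i|x_j)_x\to\infty$ as $i,j\to\infty$ for every $x\in\G$, and any sequence at bounded distance from $(x_i)$ converges to $\xi$ too.
\end{itemize}

We put $\VV=V\sqcup\p\G$. This is a compact space in which the vertices are isolated and dense. A {\sf graph neighbourhood} of $\xi\in\p\G$ is a subgraph obtained by intersecting $\G$ with a neighbourhood of $\xi$. An action on $\G$ by automorphisms is {\sf non-elementary} if it has no bounded orbit and preserves no set of one or two points of $\p\G$. For a proper action, the stabilizers of vertices and edges are finite.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Mean Bicombing and Exponential Convergence}

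All constants in this section depend only on $\G$.

\subsection{The random bicombing $\g$}

Assign to the geometric edges independent {\sf weights}, uniformly distributed in $[1,3]$. The weight of a path is the sum of the weights of its edges. Almost surely, no two distinct finite sets of geometric edges have the same total weight, since there are only countably many such sets. We discard the exceptional null set.

By local finiteness there is a path of least weight from any vertex $a$ to any vertex $b$. It is simple, hence determined by its set of geometric edges, and therefore unique. Call it $\g[a,b]$. Then $\g[b,a]=-\g[a,b]$, and comparison with a geodesic gives
\begin{equation}\label{eq_length}
\operatorname{length}\g[a,b]\le\operatorname{weight}\g[a,b]\le 3d(a,b).
\end{equation}
If $u,v$ are vertices of $\g[a,b]$, then by uniqueness $\g[u,v]$ is the part of $\g[a,b]$ between them. So, in whichever order $u$ and $v$ occur, we have the equality of chains
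\begin{equation}\label{eq_split}
\g[a,b]=\g[a,u]+\g[u,v]+\g[v,b].
\end{equation}
Moreover \eqref{eq_length} applies to all subpaths, so (H2) shows that
\begin{equation}\label{eq_morse}
\g[a,b]\text{ is within Hausdorff distance $C$ of every geodesic }[a,b].
\end{equation}

\subsection{Random triangles}

Put $D=C+\delta$ and $n=25D$. Let $\sigma$ be a geodesic of length $n$ from a vertex $x$ to a vertex $y$. Call $\sigma$ {\sf fast} if each of its edges has weight at most $1+1/n$, while every other geometric edge contained in $\BB(x,2n)$ has weight at least $2$. This event depends only on the weights in $\BB(x,2n)$. Its probability is at least
$$\theta=(2n)^{-n}\,2^{-M}>0,$$
where $M$ bounds the number of edges in a ball of radius $2n$. This is where we use bounded valency.

\begin{lem}\label{lem_fast}
If $\sigma$ is fast and $\g[a,b]$ passes within distance $D$ of both $x$ and $y$, then $\g[a,b]$ contains more than half of the geometric edges of $\sigma$.
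\end{lem}

\begin{proof}
Choose vertices $u,v$ of $\g[a,b]$ with $d(u,x)\le D$ and $d(v,y)\le D$. Going from $u$ to $v$ by way of $\sigma$, we see that $\g[u,v]$ has weight at most $3D+(n+1)+3D\le n+7D$. In particular it stays within $n+8D\le2n$ of $x$. Suppose it has $i$ edges on $\sigma$ and $j$ edges off $\sigma$. Considering its weight and its length, we get
$$i+2j\le n+7D\qquad\text{and}\qquad i+j\ge d(u,v)\ge n-2D .$$
Hence $i\ge 2(n-2D)-(n+7D)=n-11D>n/2$.
\end{proof}

\begin{ppp}\label{prop_triangle}
There are constants $A<\infty$ and $0<\lambda<1$ with the following property. Let $a,b,c\in V$ and let $m$ be an inscribed point of a geodesic triangle $abc$. Then there is a random variable $r$, with $\PP(r\ge t)\le A\lambda^t$ for all $t\ge0$, such that
$$\Delta=\g[a,b]+\g[b,c]+\g[c,a]$$
is supported in $\BB(m,r)$ and $\|\Delta\|_1\le r$.
\end{ppp}

\begin{proof}
We search for a fast segment, moving from the centre of the triangle towards $a$. For $k\ge1$ put $t_k=\lfloor(b|c)_a\rfloor-5nk$. If $t_k\ge0$, let $\sigma_k$ be the part of $[a,b]$ between the distances $t_k$ and $t_k+n$ from $a$. Let $K_a$ be the least $k$ such that $t_k<0$ or $\sigma_k$ is fast. The balls of radius $2n$ about the initial points of the $\sigma_k$ are disjoint, so by independence
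$$\PP(K_a>k)\le(1-\theta)^k\qquad(k=0,1,2,\dots).$$

Let $k=K_a$. If $t_k<0$, put $a'=a$. Otherwise $\sigma_k$ is fast. By (H1) and \eqref{eq_morse}, both $\g[a,b]$ and $\g[a,c]$ pass within $D$ of both its endpoints. By Lemma~\ref{lem_fast} they share an edge of $\sigma_k$, and we let $a'$ be a vertex of that edge. In either case $a'$ lies on $\g[a,b]$ and on $\g[a,c]$. It also lies on $[a,b]$, with $t_k\le d(a,a')\le(b|c)_a$, so
$$d(a',m)\le 5nK_a+1+\delta\le6nK_a .$$

Define $K_b,b'$ and $K_c,c'$ in the same way, and let $K=\max(K_a,K_b,K_c)$. By \eqref{eq_split} we have $\g[a,b]=\g[a,a']+\g[a',b']+\g[b',b]$. Adding this to its two cyclic analogues gives
$$\Delta=\g[a',b']+\g[b',c']+\g[c',a'].$$
These three paths start and end in $\BB(m,6nK)$, so by \eqref{eq_length} each has length at most $36nK$. We may therefore take $r=108nK$. The tail bound follows from $\PP(K>k)\le3(1-\theta)^k$.
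\end{proof}

\subsection{The bicombing $q$}

For $a,b\in V$ define
$$q[a,b]=\EE\,\g[a,b].$$
By \eqref{eq_length}, this is a finite convex combination of simple paths from $a$ to $b$, and
$$\p q[a,b]=b-a,\qquad q[b,a]=-q[a,b],\qquad\|q[a,b]\|_\infty\le\tfrac12 .$$
By \eqref{eq_morse}, it is supported in $N([a,b],C)$ for every geodesic $[a,b]$. Automorphisms preserve the law of the weights, so $q$ is $\Aut(\G)$-equivariant.

\begin{ttt}\label{thm_finite}
There are constants $S,T<\infty$ such that for all $a,b,c\in V$ and $e\in E$,
\begin{itemize}
\item[(i)] $\|q[a,b]+q[b,c]+q[c,a]\|_1\le T$;
\item[(ii)] $|\ev{q[a,b]-q[a,c]}{e}|\le S\lambda^{(b|c)_{e_-}}$.
\end{itemize}
\end{ttt}

\begin{proof}
Apply Proposition~\ref{prop_triangle} with $m$ the inscribed point of $[b,c]$.

(i) We have $\|\EE\Delta\|_1\le\EE r\le\int_0^\infty A\lambda^t\,dt=:T$.

(ii) Put $t=(b|c)_{e_-}$, so that $t\le d(e_-,[b,c])\le d(e_-,m)$. The random variable $Y=\ev{\g[a,b]-\g[a,c]}{e}$ satisfies $|Y|\le1$. If $t>C$, then $\g[b,c]$ avoids $e_-$ by \eqref{eq_morse}. In that case $Y=\ev\Delta e$, which vanishes unless $r\ge t$, and so $|\EE Y|\le A\lambda^t$. Thus $S=\max(A,\lambda^{-C})$ works for every $t$.
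\end{proof}

Since $q$ is alternating, (ii) holds in the first variable too. Together the two estimates give the exponential convergence
$$|\ev{q[a,b]-q[a',b']}{e}|\le S\big(\lambda^{(a|a')_{e_-}}+\lambda^{(b|b')_{e_-}}\big).$$

\begin{rem}
The probability that $\g[a,b]$ is a given path is the normalized volume of a rational polytope, so $q$ has rational coefficients. Also $\|q[a,b]\|_1\le3d(a,b)$. We have therefore recovered \cite[Theorem~10]{Min} along the way.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Bicombing at Infinity and a Cocycle}

\subsection{Passing to the boundary}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $(a_i)$ and $(b_i)$ be sequences of vertices which converge in $\VV$. Each is eventually constant or tends to a point of $\p\G$. By (H3) and Theorem~\ref{thm_finite}(ii), applied in each variable, $\ev{q[a_i,b_i]}e$ is a Cauchy sequence for every $e$. As this holds for all such sequences, $q$ extends uniquely to a map
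$$q:\VV\times\VV\longrightarrow\ell^\infty(E)$$
all of whose coordinates are continuous. It is still bounded by $\frac12$, so it is weak-$*$ continuous. It is equivariant and alternating by continuity, and its area is at most $T$ by Fatou's lemma.

Let $a_i\to\xi$ and $b_i\to\eta$ with $\xi,\eta\in\p\G$. For a fixed vertex $v$ we have $\p q[a_i,b_i](v)=0$ for large $i$. Only finitely many edges are involved, so $\p q[\xi,\eta](v)=0$. This is Definition~\ref{def_ideal}(i).

Now let $\sigma$ be any geodesic line from $\xi_-$ to $\xi_+$, parametrized so that $\sigma(0)\in V$. The chains $f_i=q[\sigma(-i),\sigma(i)]$ are supported in $N(\sigma,C)$, and hence so is their limit $q[\xi_-,\xi_+]$. Thus $q$ is quasi-geodesic.

It remains to check Definition~\ref{def_ideal}(ii). By alternation it is enough to treat $U_+$. Let $F$ be the set of vertices of $N(\sigma,C)$ which are incident both to an edge in $U_+$ and to an edge not in $U_+$. By (H3), the ball $\BB(\sigma(\pm i),C+1)$ lies in $U_\pm$ for large $i$, so $F$ is finite. If $f$ is supported in $N(\sigma,C)$ and $v\notin F$, then
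$$\p(f|_{U_+})(v)=\begin{cases}\p f(v)&\text{if all edges at $v$ are in $U_+$,}\\0&\text{otherwise.}\end{cases}$$
Taking $f=q[\xi_-,\xi_+]$, we see that $\p(q[\xi_-,\xi_+]|_{U_+})$ vanishes off $F$. Taking $f=f_i$ with $i$ large, we see that off $F$ the function $\p(f_i|_{U_+})$ is the unit mass at $\sigma(i)$. Its total sum is zero, so its sum over $F$ is $-1$. Since $F$ is finite, this passes to the limit.
\end{proof}

\subsection{Doubling}

The rest of the paper concerns Theorem~\ref{thm_coho}. The group $\Gamma$ acts on $\ell^p(\Gamma)$ by left translation. We use homogeneous cochains, so that $d\beta(a,b,c)=\beta(b,c)-\beta(a,c)+\beta(a,b)$. The next statement and its proof are adapted from \cite[Theorem~18]{MMS}. We insert an absolute value in the product used there, in order to make $\alpha$ alternating.

\begin{ppp}\label{prop_cocycle}
Let $\Gamma$ act properly on $\G$ and let $\xi,\eta,\zeta\in\p\G$ be distinct. There is a bounded equivariant cocycle $\omega:\VV{}^3\to\ell^1(\Gamma)$, with continuous coordinates, such that $\omega(\xi,\eta,\zeta)(1)\ne0$.
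\end{ppp}

\begin{proof}
By Definition~\ref{def_ideal}(ii), the support of $q[\xi,\eta]$ accumulates at $\xi$. The support of $q[\eta,\zeta]$ does not, since $q$ is quasi-geodesic. So there is an edge $e$ with $\ev{q[\xi,\eta]}e\neq0=\ev{q[\eta,\zeta]}e$. In the same way there is an edge $e'$ with $\ev{q[\xi,\eta]}{e'}\neq0=\ev{q[\zeta,\xi]}{e'}$. For $a,b\in\VV$ and $g\in\Gamma$ put
$$\alpha(a,b)(g)=\ev{q[a,b]}{ge}\cdot|\ev{q[a,b]}{ge'}|,$$
and let $\omega=d\alpha$. This is an alternating equivariant cocycle with continuous coordinates, and $\omega(\xi,\eta,\zeta)(1)=\alpha(\xi,\eta)(1)\neq0$.

By Fatou's lemma it suffices to bound $\|\omega(a,b,c)\|_1$ for $a,b,c\in V$. Choose a geodesic triangle $abc$, and put $Q=q[a,b]+q[b,c]+q[c,a]$ and $R=C+d(e_-,e'_-)$. Suppose first that $x=ge_-$ is at distance more than $R$ from some side, say $[b,c]$. Then $q[b,c]$ vanishes at $ge$ and $ge'$, so $q[a,b]-q[a,c]$ agrees with $Q$ on these edges. As $\|q\|_\infty\le1$, we obtain
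$$|\omega(a,b,c)(g)|=|\alpha(a,b)(g)-\alpha(a,c)(g)|\le|\ev Q{ge}|+|\ev Q{ge'}| .$$
The sum over all such $g$ is at most $(|\Gamma_e|+|\Gamma_{e'}|)\,T$, where $\Gamma_e$ and $\Gamma_{e'}$ are the stabilizers.

For the remaining $g$, the vertex $x$ is within $R$ of all three sides. Then
$$|d(a,x)-(b|c)_a|=|(a|b)_x+(a|c)_x-(b|c)_x|\le2R,$$
so $x$ is within $4R$ of the inscribed point of $[a,b]$. The valency is bounded and the stabilizer of $e_-$ is finite, so the number of these $g$ is bounded independently of $a,b,c$. Each contributes at most $1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Random walks and bounded cohomology}

Fix a symmetric probability measure $\mu$ of full support on the countable group $\Gamma$, and put $\mu_N=\frac1N\sum_{i=0}^{N-1}\mu^{*i}$.

\begin{lem}\label{lem_walk}
Let $1\le p<\infty$, and let $\beta:\Gamma^2\to\ell^p(\Gamma)$ be equivariant with $\|\beta(g,h)\|_p\le B$ for all $g,h$. Then
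$$\iint|\beta(g,h)(1)|^p\,d\mu_N(g)\,d\mu_N(h)\le 2B^p\sqrt{2\mu_N(1)} .$$
\end{lem}

\begin{proof}
Let $X_i$ be the product of the first $i$ terms of a sequence of independent elements of law $\mu$. Let $L(g)$ be the number of $0\le i<N$ with $X_i=g$. Then
\begin{equation}\label{eq_local}
\big(\EE\|L\|_2\big)^2\le\EE\|L\|_2^2=\sum_{i,j<N}\PP(X_i=X_j)\le2N^2\mu_N(1).
\end{equation}
The elements $X_i^{-1}$ and $X_i^{-1}X_{i+j}$ are independent, with laws $\mu^{*i}$ and $\mu^{*j}$. By equivariance, $\beta(X_i^{-1},X_i^{-1}X_{i+j})(1)=\beta(1,X_{i+j})(X_i)$. So the integral equals
\begin{align*}
\frac1{N^2}\sum_{i,j<N}\EE\,|\beta(1,X_{i+j})(X_i)|^p
&\le\frac1{N^2}\sum_{s<2N}\EE\sum_{g\in\Gamma}L(g)\,|\beta(1,X_s)(g)|^p\\
&\le\frac{2B^p}N\,\EE\|L\|_\infty .
\end{align*}
Now use $\|L\|_\infty\le\|L\|_2$ and \eqref{eq_local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_coho}]
Fix $o\in V$ and let $\nu_N$ be the image of $\mu_N$ under $g\mapsto go$. Let $N\to\infty$ along a sequence for which $\nu_N$ converges weakly to a probability measure $\nu$ on $\VV$. Since $\|\mu*\mu_N-\mu_N\|_1\le2/N$, we have
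$$\nu=\sum_{g\in\Gamma}\mu(g)\,g_*\nu .$$
Hence the support of $\nu$ is $\Gamma$-invariant. If some vertex had positive mass, the same equation would show that the finite set of vertices of maximal mass is invariant. This is impossible, as there is no bounded orbit. Therefore $\nu$ is supported on $\p\G$, and $\mu_N(1)\le\nu_N(\{o\})\to0$.

The action being non-elementary, the support of $\nu$ contains three distinct points $\xi,\eta,\zeta$. Let $\omega$ be given by Proposition~\ref{prop_cocycle}. Then
$$\Omega(g,h,k)=\omega(go,ho,ko)$$
is a bounded equivariant cocycle with values in $\ell^1(\Gamma)$, and hence in $\ell^p(\Gamma)$. The function $|\omega(\cdot)(1)|$ is continuous on $\VV{}^3$ and positive at $(\xi,\eta,\zeta)$, so
$$\int_{\Gamma^3}|\Omega(\cdot)(1)|\,d\mu_N^{\otimes3}\ \longrightarrow\ \int_{\VV{}^3}|\omega(\cdot)(1)|\,d\nu^{\otimes3}>0 .$$
If we had $\Omega=d\beta$ with $\beta:\Gamma^2\to\ell^p(\Gamma)$ bounded and equivariant, the left-hand side would be at most $3\int_{\Gamma^2}|\beta(\cdot)(1)|\,d\mu_N^{\otimes2}$. This tends to zero by Lemma~\ref{lem_walk} and H\"older's inequality. So the class of $\Omega$ in $\hb^2(\Gamma,\ell^p(\Gamma))$ is non-zero.
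\end{proof}

\end{document}
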